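\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}[1]{\lVert #1\rVert}

\begin{document}
\title[The abelian Cayley Moore bound in odd degree]{Abelian Cayley graphs of odd degree at least five never meet the Moore bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The order of an abelian Cayley graph of degree $d$ and diameter $r$ is at most the abelian Cayley Moore bound. For even $d$, equality amounts to a lattice tiling by Lee spheres, and Chen, Huang and Luo recently settled this case by proving the Golomb--Welch conjecture. We settle the case of odd $d$: the bound is not attained for any odd $d\geq 5$ and any $r\geq 2$. Consequently, the abelian Cayley Moore bound is attained if and only if $d\leq 4$ or $r=1$.
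\end{abstract}
\maketitle

\section{Introduction}
The degree--diameter problem asks for the largest order of a graph with given degree and diameter. Its most basic question is when the obvious counting bound, the Moore bound, is attained; see the survey \cite{MS}. In this paper we answer this question for Cayley graphs of abelian groups.

Let $AC(d,r)$ be the largest order of a simple undirected Cayley graph of an abelian group with degree $d\geq2$ and diameter at most $r$. The \emph{Lee weight} of $x\in\Z^n$ is $\wt{x}=\sum_i|x_i|$, and the \emph{Lee sphere} $\{x\in\Z^n:\wt{x}\leq r\}$ has
\[
V(n,r)=\sum_{i\geq0}2^i\binom ni\binom ri
\]
points. Counting commutative words in the generators gives the \emph{abelian Cayley Moore bound} (see Dougherty and Faber \cite{DF})
\[
AC(d,r)\leq M(d,r):=
\begin{cases}
V(n,r), & d=2n,\\
V(n,r)+V(n,r-1), & d=2n+1.
\end{cases}
\]
Complete graphs attain it for $r=1$. For every $r$ it is also attained in degree $2$ by an odd cycle, in degree $3$ by $\Z_{4r}$ with generators $\pm1,2r$, and in degree $4$ by $\Z_{2r^2+2r+1}$ with generators $\pm r,\pm(r+1)$.

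\begin{question}\label{ques}
Is there a pair $(d,r)$ with $d\geq5$ and $r\geq2$ such that $AC(d,r)=M(d,r)$?
\end{question}

For $d=2n$, equality holds exactly when the Lee sphere of radius $r$ tiles $\Z^n$ by a lattice. Thus the even half of Question \ref{ques} is the lattice case of the conjecture of Golomb and Welch \cite{GW}; see \cite{ZZ}. Leung and Zhou \cite{LZ} settled it for $r=2$, and Chen, Huang and Luo recently proved it in general. They also treated arbitrary tilings in \cite{CHL2}.

\begin{theorem}[Corollary 1.2 in \cite{CHL}]\label{th:even}
If $d\geq6$ is even and $r\geq2$, then $AC(d,r)<M(d,r)$.
\end{theorem}

Much less is known for odd $d$. One has $AC(5,r)=4r^2=M(5,r)-2$ for $r\geq2$; see \cite{DF} and \cite[Proposition 3.1]{DFLR}. Lewis \cite{Lewis} states that circulant graphs of degree $7$, $9$ and $11$ do not attain the bound. We know of no earlier result covering all odd degrees. Theorem \ref{th:even} does not apply, because a graph of odd degree attaining the bound corresponds to a tiling by Lee spheres of two different radii $r$ and $r-1$. Our main result answers the odd half of Question \ref{ques}.

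\begin{theorem}\label{th:main}
If $d\geq5$ is odd and $r\geq2$, then $AC(d,r)\leq M(d,r)-2$.
\end{theorem}

The constant $2$ is best possible, as the case $d=5$ shows. In the language of codes, Theorem \ref{th:main} says that $\Z^n\times\Z_2$ contains no perfect linear Lee code of radius $r\geq2$ when $n\geq2$. Together with Theorem \ref{th:even}, it completes the classification.

\begin{corollary}\label{cor}
For $d\geq2$ and $r\geq1$, we have $AC(d,r)=M(d,r)$ if and only if $d\leq4$ or $r=1$.
\end{corollary}

The proof of Theorem \ref{th:main} uses neither Theorem \ref{th:even} nor a computer. It does borrow several ideas from \cite[Sections 2 and 3]{CHL}: the partition of the directions at a boundary point, the resulting formula for a multiple of that point, the use of odd cycles and sumsets to exploit this formula, and the inequality in Lemma \ref{le:rank}. We prove the versions that we need. The new ingredients come from the involution in the generating set. It pairs the boundary points so that their partitions are orthogonal, and it yields a subgroup of index $2$ that bisects every ball of positive radius.

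Section \ref{sec:pre} contains the reduction to a tiling problem and some counting lemmas. Section \ref{sec:outline} introduces the main objects and explains the plan of the proof. The two new ingredients are developed in Sections \ref{sec:E} and \ref{sec:pairs}. Sections \ref{sec:smallk} and \ref{sec:largek} deal with large $n$. Section \ref{sec:smalln} deals with small $n$ and completes the proof, and Section \ref{sec:concl} contains two open problems.

\section{Preliminaries}\label{sec:pre}
Let $S_j$ be the set of vectors of weight $j$ in $\Z^n$, and put $\sigma_j(n)=|S_j|$ and $U=(1+z)/(1-z)$. Then
\[
\sum_{j\ge0}\sigma_j(n)z^j=U^n,\qquad \sum_{j\ge0}V(n,j)z^j=\frac{U^n}{1-z}.
\]
From $(1-z^2)(U^n)'=2nU^n$ we get, with $\sigma_{-1}(n)=0$,
\begin{equation}\label{eq:rec}
j\sigma_j(n)=2n\sigma_{j-1}(n)+(j-2)\sigma_{j-2}(n)\qquad(j\geq1).
\end{equation}

Let $\Gamma=\Z^n\oplus\langle\tau\rangle$, where $\tau$ has order $2$, and extend the weight by $\wt{x+\tau}=\wt{x}+1$ for $x\in\Z^n$. Let $B_j$ be the set of elements of $\Gamma$ of weight at most $j$. Put
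\[
\nu=n+1,\qquad M_j=|B_j|,\qquad N=M_r=M(2n+1,r).
\]
The generating function of the $M_j$ is $U^\nu$. Hence $M_j=\sigma_j(\nu)$, and
\begin{equation}\label{eq:recM}
jM_j=2\nu M_{j-1}+(j-2)M_{j-2}\geq2\nu M_{j-1}\qquad(j\geq1).
\end{equation}

\begin{lemma}\label{le:reduction}
Let $r\geq2$. If $AC(2n+1,r)=M(2n+1,r)$, then there are an abelian group $G$ of order $N$ and a homomorphism $\pi:\Gamma\to G$ which maps $B_r$ bijectively onto $G$.
\end{lemma}
\begin{proof}
Suppose that a generating set consists of $m$ involutions and $n'$ pairs $\pm g_i$. The ball of radius $r$ in the Cayley graph is an image of the ball of radius $r$ in $\Z^{n'}\times\Z_2^m$. The size of the latter is the coefficient of $z^r$ in $(1+z)^mU^{n'}/(1-z)$. Replacing $(n',m)$ by $(n'+1,m-2)$ multiplies this series by $1/(1-z^2)$, which strictly increases that coefficient. So a graph attaining the bound has $m=1$ and $n'=n$. Now send the unit vectors to the $g_i$ and $\tau$ to the involution.
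\end{proof}

The \emph{directions} are the $2n$ signed unit vectors of $\Z^n$ together with $\tau$. Every $x\in\Gamma$ has a unique expression $x=\sum_ax_aa$ as a sum of $\wt{x}$ directions, where $x_a\geq0$ is the multiplicity of $a$. Define
\[
\supp(x)=\{a:x_a>0\},\qquad s(x)=|\supp(x)|,\qquad e(x)=\wt{x}-s(x).
\]
Note that supports are signed. We have $\wt{x-a}=\wt{x}-1$ if $a\in\supp(x)$, and $\wt{x-a}=\wt{x}+1$ otherwise. For $x,y\in\Z^n$,
\begin{equation}\label{eq:dist}
\wt{x-y}=\wt{x}+\wt{y}-2\sum_a\min\{x_a,y_a\}.
\end{equation}

For $j\geq1$, exactly $2^s\binom ns\binom{j-1}{s-1}$ vectors $x\in S_j$ have $s(x)=s$. Since $\binom ns\leq\frac n\nu\binom\nu s$ for $s\geq1$, it follows that
\begin{equation}\label{eq:sigmaM}
\sigma_j(n)\leq\frac n\nu M_j\qquad(j\geq1).
\end{equation}
The identity $(j-s)\binom{j-1}{s-1}=(j-1)\binom{j-2}{s-1}$ gives, for $r\geq2$,
\begin{align}
\sum_{x\in S_r}e(x)&=(r-1)\sigma_{r-1}(n),\label{eq:mom1}\\
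\sum_{x\in S_r}e(x)(e(x)-1)&=(r-1)(r-2)\sigma_{r-2}(n).\label{eq:mom2}
\end{align}

For $x,c\in\Z^n$, write $x\preceq c$ if $x_a\leq c_a$ for every direction $a$. Let $A_j(c)$ be the number of $x\preceq c$ of weight $j$. The next lemma is a special case of \cite[Lemma 3.5]{CHL}.

\begin{lemma}\label{le:rank}
If $\wt{c}=2m\geq2$, then $A_{m-1}(c)=A_{m+1}(c)\geq\frac{m}{m+1}A_m(c)$.
\end{lemma}
\begin{proof}
The map $x\mapsto c-x$ gives the equality. Let $x$ and $y$ run over the vectors $\preceq c$ of weight $m+1$ and $m$, respectively. Counting the pairs with $y\preceq x$ gives $\sum_xs(x)=\sum_ys(c-y)=\sum_ys(y)$. Hence
\[
(m+1)A_{m+1}(c)-mA_m(c)=\sum_xe(x)-\sum_ye(y).
\]
Fix a direction $a$ with $\mu:=c_a\geq2$, and put $C_j=A_j(c-\mu a)$ for $j\in\Z$. The contribution of $a$ to the right-hand side is
\[
\sum_{j=2}^{\mu}(j-1)(C_{m+1-j}-C_{m-j})=\sum_{j=2}^{\mu}(C_{m+1-j}-C_{m-\mu}).
\]
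The $C_j$ are the coefficients of a product of polynomials of the form $1+z+\dots+z^i$. So they are unimodal and symmetric about $m-\mu/2$. As $m-\mu<m+1-j<m$, every term of the last sum is nonnegative.
\end{proof}

We also need the planar case of Freiman's lemma \cite[Lemma 5.13]{TV}. By a generic projection to the plane, it gives the following statement.

\begin{lemma}\label{le:freiman}
If a finite set $X\subseteq\Z^n$ is not contained in a line, then $|X+X|\geq3|X|-3$.
\end{lemma}

\section{Outline of the method}\label{sec:outline}
From now on we assume that $n\geq2$, $r\geq2$, and that $G$ and $\pi$ are as in Lemma \ref{le:reduction}. Our aim is a contradiction. Put $t=\pi(\tau)$, and let $\rho:G\to B_r$ be the inverse of $\pi|_{B_r}$. Every element of $B_{2r}$ is a difference of two elements of $B_r$. Thus every nonzero element of $\ker\pi$ has weight at least $2r+1$. In particular, for nonzero $x\in\Z^n$,
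\begin{equation}\label{eq:min}
\pi(x)=0\ \Longrightarrow\ \wt{x}\geq2r+1,\qquad\quad \pi(x)=t\ \Longrightarrow\ \wt{x}\geq2r.
\end{equation}

Call $g\in G$ a \emph{boundary point} if $\wt{\rho(g)}=r$, and an \emph{interior point} otherwise. The \emph{fibre} of $g$ is
\[
\Phi(g)=\{x\in B_{r+1}:\pi(x)=g\},
\]
and we put $f(g)=|\Phi(g)|$. All members of $\Phi(g)$ other than $\rho(g)$ have weight $r+1$. If $g$ is interior, then $f(g)=1$, because a second member would differ from $\rho(g)$ by an element of weight at most $2r$. For a boundary point $g$, define
\[
Z(g)=\sum_{x\in\Phi(g)}e(x),\qquad
\eta(g)=\sum_{x\in\Phi(g)}\ \sum_{a\in\supp(x)}(x_a-1)a.
\]
Then $\eta(g)\in\Z^n$ is a sum of $Z(g)$ signed unit vectors. The following is the analogue of \cite[Lemma 3.2]{CHL}.

\begin{lemma}\label{le:fibre}
Let $g$ be a boundary point. The supports of the members of $\Phi(g)$ partition the set of all $2n+1$ directions. Moreover,
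\[
(r+1)f(g)=2\nu+Z(g)\qquad\text{and}\qquad f(g)g=t+\pi(\eta(g)).
\]
\end{lemma}
\begin{proof}
Let $a$ be a direction. If $x\in\Phi(g)$ and $a\in\supp(x)$, then $x-a\in B_r$, so $x=\rho(g-\pi(a))+a$. Conversely, this element $x$ belongs to $\Phi(g)$. Its support contains $a$, since otherwise $\wt{x}=\wt{x-a}-1\leq r-1$ and $g$ would be interior. This proves the first statement.

Adding the weights of the members gives $(r+1)f(g)-1=2n+1+Z(g)$. Adding the members themselves gives $\sum_{x\in\Phi(g)}x=\tau+\eta(g)$, because the sum of all directions is $\tau$. It remains to apply $\pi$.
\end{proof}

Define integers $Q$ and $k$ by
\begin{equation}\label{eq:Qk}
(r+1)Q=2\nu+k,\qquad0\leq k\leq r.
\end{equation}
By Lemma \ref{le:fibre}, every boundary point has $f(g)\geq Q$. Let $E$ be the set of boundary points with $f(g)=Q$, or equivalently with $Z(g)=k$. Put
\[
X=\eta(E)\subseteq\Z^n,\qquad K=\{Qg:g\in G\},\qquad Y=t+\pi(X),\qquad\varepsilon=|E|/N.
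\]
The sets $E$, $X$ and $Y$ are closed under negation. Every $u\in X$ satisfies $\wt{u}\leq k$ and $\wt{u}\equiv k\pmod2$. Multiplication by $Q$ maps $G$ onto $K$ and $E$ onto $Y$. Therefore $Y\subseteq K$ and
\begin{equation}\label{eq:density}
\varepsilon\leq\frac{|Y|}{|K|}=\frac{|X|}{|K|}.
\end{equation}

We can now describe the proof. For $n\geq r(r+1)/2$, we show in Section \ref{sec:E} that $\varepsilon$ is at least about $k/r$, and that $E$ meets both cosets of the subgroup of index $2$. If $k<2r/3$, the vectors in $X$ are so short that \eqref{eq:min} prevents $Y$ from being this dense in $K$.

If $k\geq2r/3$, then $\varepsilon>1/2$, so $E$ contains many pairs $g,g+t$. By Section \ref{sec:pairs}, the fibres of $g$ and $g+t$ give orthogonal partitions. This forces such pairs to have a special form, and there are too few pairs of that form. Finally, for $n<r(r+1)/2$ the fibres are on average too small to give orthogonal partitions at all.

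\section{Restrictions on $|E|$}\label{sec:E}
\begin{lemma}\label{le:bisect}
The Sylow $2$-subgroup of $G$ is cyclic and nontrivial, so $G_0=\{2g:g\in G\}$ has index $2$. For every $j\geq1$, exactly half of the elements of $B_j$ are mapped into $G_0$.
\end{lemma}
\begin{proof}
If $g=-g$, then $\rho(g)=-\rho(g)$, so $\rho(g)\in\{0,\tau\}$. Hence $t$ is the only involution of $G$, which proves the first statement.

Let $\chi:G\to\{\pm1\}$ be the character with kernel $G_0$, and let $g_1,\dots,g_n$ be the images of the unit vectors. Then
\[
\sum_{j\geq0}z^j\sum_{x\in B_j}\chi(\pi(x))
=\frac{1+\chi(t)z}{1-z}\prod_{i=1}^n\frac{1+\chi(g_i)z}{1-\chi(g_i)z}=U^\kappa
\]
for some $\kappa\in\Z$. The coefficient of $z^r$ is $\sum_{g\in G}\chi(g)=0$. For $\kappa>0$ all coefficients of $U^\kappa$ are positive. For $\kappa<0$ they are all nonzero, since $U(z)^{-1}=U(-z)$. Thus $\kappa=0$, and the second statement follows.
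\end{proof}

\begin{lemma}\label{le:E}
Each of the two cosets $C$ of $G_0$ satisfies
\begin{equation}\label{eq:E}
2(r+1)|E\cap C|\geq(k+1)N-(k+r-1)M_{r-1}+(r-2)M_{r-2}.
\end{equation}
If $n\geq r(r+1)/2$, then $E$ meets both cosets and
\begin{equation}\label{eq:eps}
\varepsilon>\frac{kr+2}{(r+1)^2}.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{le:bisect}, $C$ contains $M_{r-1}/2$ interior points, and $\sum_{g\in C}f(g)=M_{r+1}/2$. Boundary points outside $E$ have $f(g)\geq Q+1$. Hence
\[
M_{r+1}\geq M_{r-1}+(Q+1)(N-M_{r-1})-2|E\cap C|.
\]
Multiply by $r+1$, and use \eqref{eq:Qk} and $(r+1)M_{r+1}=2\nu N+(r-1)M_{r-1}$. This gives
\[
2(r+1)|E\cap C|\geq(k+r+1)N-(2\nu+k+r-1)M_{r-1},
\]
which is \eqref{eq:E} by \eqref{eq:recM} with $j=r$. If $n\geq r(r+1)/2$, then \eqref{eq:recM} also gives
\begin{equation}\label{eq:beta}
\frac{M_{r-1}}N\leq\frac r{2\nu}<\frac1{r+1}.
\end{equation}
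So the right-hand side of \eqref{eq:E} exceeds $(kr+2)N/(r+1)$, and the remaining claims follow.
\end{proof}

\section{On the fibres of $g$ and $g+t$}\label{sec:pairs}
Let $P=\pi(S_r)$, and let $g\in P$. We always write $b=\rho(g)$ and $b'=\rho(g+t)$. By Lemma \ref{le:fibre}, some member of $\Phi(g)$ has $\tau$ in its support. This member is not $b$, so it has weight $r+1$. Hence it equals $b'+\tau$, and $b'\in S_r$. Thus $g\mapsto g+t$ permutes $P$, the supports of $b$ and $b'$ are disjoint, and
\[
\Phi(g)=\{b,\,b'+\tau\}\cup F(g),\qquad\Phi(g+t)=\{b',\,b+\tau\}\cup F(g+t),
\]
where $F(g)=\Phi(g)\cap S_{r+1}$. The supports of the members of $F(g)$ partition the set of signed unit vectors outside $\supp(b)\cup\supp(b')$, and the same holds for $F(g+t)$. The size of this set is
\[
R(g)=2n-s(b)-s(b').
\]

\begin{lemma}\label{le:orth}
Let $g\in P$.
\begin{enumerate}[label=(\alph*)]
\item If $x\in F(g)$ and $y\in F(g+t)$, then $\sum_a\min\{x_a,y_a\}\leq1$.
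\item $R(g)\leq|F(g)|\cdot|F(g+t)|$.
\item $R(g)\notin\{1,2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\pi(x-y)=t$, so (a) follows from \eqref{eq:dist} and \eqref{eq:min}. In particular, a part of one partition meets a part of the other in at most one direction. This gives (b).

Suppose that $R(g)\in\{1,2\}$, and take $x\in F(g)$. As $\wt{x}\geq3$, there is a direction $a$ with $x_a\geq2$. By (a), the member $y\in F(g+t)$ with $a\in\supp(y)$ has $y_a=1$. So there is a second direction $a'$, and $y=a+ra'$. By (a) again, $a'\notin\supp(x)$. Hence $(r+1)a'\in F(g)$. This vector and $y$ violate (a).
\end{proof}

For $g\in P$ and a signed unit vector $a$, put $h_a(g)=x_a-1$ if $a\in\supp(x)$ for some $x\in F(g)$, and $h_a(g)=0$ otherwise. We now study the set
\[
W=E\cap(E+t).
\]

\begin{lemma}\label{le:W}
Let $g\in W$. Then $g\in P$, both $Q$ and $k$ are even, and $h_a(g)=h_{-a}(g)$ for all $a$. Moreover,
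\[
k=e(b)+e(b')+\sum_ah_a(g)\qquad\text{and}\qquad\wt{\eta(g)}\leq e(b)+e(b').
\]
\end{lemma}
\begin{proof}
If $\tau\in\supp(\rho(g))$, then $g+t$ would be interior. So $g\in P$. The formula for $k$ is the equation $Z(g)=k$.

Put $\delta(g)=\sum_ah_a(g)a$. The vectors $b$ and $b'$ make the same contribution to $\eta(g)$ as to $\eta(g+t)$. Hence
\[
v:=\eta(g)-\eta(g+t)=\delta(g)-\delta(g+t).
\]
We have $\wt{v}\leq2k$, and $\pi(v)=Qt$ by Lemma \ref{le:fibre}. If $k<r$, then \eqref{eq:min} forces $v=0$, and so $Q$ is even. If $k=r$, then $(r+1)(Q-1)=2\nu-1$, so $Q$ is even, and again \eqref{eq:min} forces $v=0$. By \eqref{eq:Qk}, $k$ is even too.

Thus $\delta(g)=\delta(g+t)$. A direction $a$ in the support of this vector would satisfy $h_a(g)\geq1$ and $h_a(g+t)\geq1$, contrary to Lemma \ref{le:orth}(a). Therefore $\delta(g)=0$, which gives the remaining statements.
\end{proof}

\begin{lemma}\label{le:Wupper}
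We have $k|W|\leq(3r-2)\dfrac n\nu M_{r-1}$.
\end{lemma}
\begin{proof}
Fix a signed unit vector $a$ and an integer $h$ with $1\leq h\leq r$, and put $m=r-h$. We bound the number of $g\in W$ with $h_a(g)=h$. By Lemma \ref{le:W}, for such $g$ the set $F(g)$ contains two vectors
\[
(h+1)a+x\qquad\text{and}\qquad-(h+1)a+y,
\]
where $x$ and $y$ lie in $a^\perp\cong\Z^{n-1}$, have weight $m$, and have disjoint supports. If $m=0$, then $2g=0$. This is impossible, because $0$ and $t$ are interior. So $1\leq m\leq r-1$.

Let $T$ be the set of $c\in a^\perp$ with $\wt{c}=2m$ and $\pi(c)=-(2h+2)\pi(a)$. Then $x\preceq x-y\in T$, and $x$ determines $g$. So there are at most $\sum_{c\in T}A_m(c)$ such points $g$. If $c,c'\in T$ lie above a common vector of weight $m-1$, then $\wt{c-c'}\leq2(m+1)\leq2r$, and hence $c=c'$. By Lemma \ref{le:rank},
\[
\sum_{c\in T}A_m(c)\leq\frac{m+1}m\sum_{c\in T}A_{m-1}(c)\leq\frac{m+1}m\,\sigma_{m-1}(n-1).
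\]

Now multiply by $h$ and sum over $h$. The factor $h(m+1)/m$ equals $r/(r-1)$ for $h=1$, and is at most $4i$ for $h=i+1\geq2$. Since $U^2=1+\sum_{i\geq1}4iz^i$ and $U^\nu=U^2U^{n-1}$, we obtain
\begin{align*}
\sum_{g\in W}h_a(g)&\leq\frac r{r-1}\Big(\sigma_{r-2}(n-1)+\sum_{i=1}^{r-2}4i\,\sigma_{r-2-i}(n-1)\Big)\\
&=\frac r{r-1}M_{r-2}\leq\frac r{2\nu}M_{r-1}.
\end{align*}
Finally, sum the formula for $k$ in Lemma \ref{le:W} over $g\in W$. By \eqref{eq:mom1},
\[
k|W|\leq2(r-1)\sigma_{r-1}(n)+2n\cdot\frac r{2\nu}M_{r-1},
\]
and \eqref{eq:sigmaM} finishes the proof.
\end{proof}

\section{Case with $k<2r/3$}\label{sec:smallk}
In this section and the next, we assume that $n\geq r(r+1)/2$. The second part of the following lemma is the shortest odd cycle argument of Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}; compare \cite[Lemma 3.4]{CHL}.

\begin{lemma}\label{le:odd}
Some sum of an odd number of elements of $Y$, with repetitions allowed, is zero. In particular, $X\neq\{0\}$. The least such odd number $\ell$ satisfies $\ell k\geq2r$, and if $\ell\geq5$ then $\varepsilon\leq2/\ell$.
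\end{lemma}
\begin{proof}
By Lemma \ref{le:E}, we can choose $g\in E\setminus G_0$ and $g'\in E\cap G_0$. Let $N'$ be the odd part of $N$. Then $N'g$ generates the Sylow $2$-subgroup, and $N'g'=2iN'g$ for some $i\geq0$. Thus
\[
N'(Qg')+2iN'(-Qg)=0
\]
is a sum of $(2i+1)N'$ elements of $Y$. This rules out $Y=\{t\}$. A vanishing sum of $\ell$ elements of $Y$ gives a vector of weight at most $\ell k$ which is mapped to $t$. So $\ell k\geq2r$ by \eqref{eq:min}.

Let $\ell\geq5$, and take a closed walk of length $\ell$ in the Cayley graph of $K$ with connection set $Y$. Suppose that some vertex is adjacent to three positions of the walk. These positions cut the walk into three arcs, and each arc extends by two edges to a closed walk. By the minimality of $\ell$, every arc of odd length has length at least $\ell-2$. Some arc has odd length, so the other two have length $1$. But $1$ is odd and less than $\ell-2$, a contradiction. Hence every vertex is adjacent to at most two positions, which gives $\ell|Y|\leq2|K|$. Now use \eqref{eq:density}.
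\end{proof}

\begin{proposition}\label{prop:smallk}
If $n\geq r(r+1)/2$, then $k<2r/3$ is impossible.
\end{proposition}
\begin{proof}
Since $X\neq\{0\}$, we have $k\geq1$. If $k=1$, then $\ell\geq2r+1$, and so
\[
\varepsilon\leq\frac2{2r+1}<\frac{r+2}{(r+1)^2},
\]
contrary to \eqref{eq:eps}. If $r/2<k<2r/3$, then $\ell\geq5$ and $\varepsilon\leq2/5$. On the other hand, $k\geq(r+1)/2$, and \eqref{eq:eps} gives
\[
\varepsilon>\frac{r^2+r+4}{2(r+1)^2}>\frac25,
\]
because $r^2-3r+16>0$.

It remains to consider $2\leq k\leq r/2$. Here $k(r-12)+26\geq2k^2-12k+26>0$, so \eqref{eq:eps} implies
\begin{equation}\label{eq:eps2}
\varepsilon>\frac{12}{13}\cdot\frac k{r+1}\qquad\text{and}\qquad\varepsilon>\frac2{r+1}.
\end{equation}

\emph{Suppose that $X$ is not contained in a line.} As $X=-X$, we have $|X|\geq4$. Put $j=\lfloor r/k\rfloor\geq2$, and let $X_i$ be the set of sums of $i$ elements of $X$. The group $K$ contains $jt+\pi(X_j)$ and $(j-1)t+\pi(X_{j-1})$. We have $2jk\leq2r$ and $(2j-1)k<2r$. So, by \eqref{eq:min}, these two sets have sizes $|X_j|$ and $|X_{j-1}|$, and they are disjoint. Since $\Z^n$ is an ordered group, $|X_i|\geq|X_{i-1}|+|X|-1$. Together with Lemma \ref{le:freiman}, this gives
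\begin{align*}
|K|&\geq4|X|-3+2(j-2)(|X|-1)\\
&\geq\Big(\frac{13}4+\frac32(j-2)\Big)|X|\geq\frac{13}{12}(j+1)|X|.
\end{align*}
As $(j+1)k\geq r+1$, this contradicts \eqref{eq:density} and \eqref{eq:eps2}.

\emph{Suppose that $X$ is contained in a line.} Choose a nonzero $u\in X$ and a direction $a\in\supp(u)$. Every nonzero element of $X$ has $a$ or $-a$ in its support. If $a\in\supp(\eta(g))$, then some $x\in\Phi(g)$ has $x_a\geq2$, and so $g\in\pi(2a+B_{r-1})$. The same holds for $-a$. By \eqref{eq:beta},
\[
|\{g\in E:\eta(g)\neq0\}|\leq2M_{r-1}<\frac{2N}{r+1}.
\]
Hence $0\in X$ by \eqref{eq:eps2}. It follows that $k$ is even and that $K$ contains $t$ and $\pi(u)$. By \eqref{eq:min}, the order of $\pi(u)$ modulo $\langle t\rangle$ is at least $2r/k$. So $|K|\geq4r/k$.

If $k=2$, then $X=\{0,u,-u\}$ and $r\geq4$, so $\varepsilon\leq3/(2r)<2/(r+1)$. If $k\geq4$, then $r\geq8$. At most $N/|K|$ points $g\in E$ have $\eta(g)=0$, since they all satisfy $Qg=t$. Therefore
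\[
\varepsilon<\frac2{r+1}+\frac k{4r}\leq\Big(\frac12+\frac9{32}\Big)\frac k{r+1}.
\]
Both cases contradict \eqref{eq:eps2}.
\end{proof}

\section{Case with $k\geq2r/3$}\label{sec:largek}
Now let $n\geq r(r+1)/2$ and $k\geq2r/3$. By \eqref{eq:eps} and $(r-3)^2\geq0$,
\[
\varepsilon>\frac{2r^2+6}{3(r+1)^2}\geq\frac12.
\]
So $|W|\geq2|E|-N>0$, and $k$ is even by Lemma \ref{le:W}. More precisely, \eqref{eq:E} and \eqref{eq:recM} give
\begin{align}
(r+1)|W|&\geq(2k+1-r)N-2(k+r-1)M_{r-1}+2(r-2)M_{r-2}\label{eq:W1}\\
&\geq\Big((2k+1-r)\frac{2\nu}r-2(k+r-1)\Big)M_{r-1}.\label{eq:W2}
\end{align}

\begin{lemma}\label{le:large}
Under these assumptions, the following statements hold.
\begin{enumerate}[label=(\alph*)]
\item $Q\geq r+2$, and $Q\geq r+3$ if $k<r$.
\item $e(b)+e(b')\geq2(r-k)$ for every $g\in W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g\in W$. Then $|F(g)|=|F(g+t)|=Q-2$. By Lemma \ref{le:orth}(b),
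\[
(Q-2)^2\geq R(g)\geq2n-2r\geq r(r-1)>(r-1)^2.
\]
So $Q-2\geq r$. We also have $R(g)=\sum_{x\in F(g)}s(x)\geq(r+1)(Q-2)-k$. Hence $Q-2=r$ forces $k\geq r$. This proves (a).

By \eqref{eq:density}, $|Y|>|K|/2$. So $Y$ meets its translate $Y+Qg$. This means that $\pi(u-u'-\eta(g))=t$ for some $u,u'\in X$. By \eqref{eq:min}, $2k+\wt{\eta(g)}\geq2r$. Now (b) follows from Lemma \ref{le:W}.
\end{proof}

\begin{proposition}\label{prop:largek}
If $n\geq r(r+1)/2$, then $k\geq2r/3$ is impossible.
\end{proposition}
\begin{proof}
We distinguish three cases according to the value of $p=r-k$.

\emph{Case $p=0$.} By \eqref{eq:W2},
\[
r|W|\geq\Big(2\nu-\frac{2r(2r-1)}{r+1}\Big)M_{r-1}\geq(2\nu-4r+4)M_{r-1}.
\]
Lemma \ref{le:Wupper} then gives $2\nu<7r-6$. But $2\nu\geq r^2+2r+2$ by Lemma \ref{le:large}(a) and \eqref{eq:Qk}. This is a contradiction, since $r^2-5r+8>0$.

\emph{Case $p=1$.} Here $r\geq3$ is odd, and $2\nu\geq r^2+3r+4$ by Lemma \ref{le:large}(a). Comparing \eqref{eq:W2} with Lemma \ref{le:Wupper}, we get
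\begin{equation}\label{eq:p1}
(r-1)^2(2\nu-4r)\leq r(r+1)(3r-2)\Big(1-\frac1\nu\Big).
\end{equation}
For $r\geq7$ this fails, because $2\nu-4r>r(r-1)$ and $(r-1)^3>(r+1)(3r-2)$. For $r=5$ we have $\nu\geq22$, and \eqref{eq:p1} reads $32\nu-320\leq390(1-1/\nu)$. If $\nu=22$, the left-hand side is $384$ and the right-hand side is less than $373$. If $\nu\geq23$, the left-hand side exceeds $390$.

For $r=3$ we have $\nu\geq11$. By Lemma \ref{le:large}(b) and \eqref{eq:mom1}, $|W|\leq2\sigma_2(n)=4(\nu-1)^2$. Also $M_1=2\nu$, $M_2=2\nu^2$ and $N=(4\nu^3+2\nu)/3$. So \eqref{eq:W1} gives
\[
\frac{2\nu^3+\nu}3-4\nu^2+\nu\leq4(\nu-1)^2,
\]
that is, $\nu^3-12\nu^2+14\nu-6\leq0$. This polynomial equals $27$ at $\nu=11$ and is positive for $\nu\geq12$, a contradiction.

\emph{Case $p\geq2$.} Here $r\geq3p\geq6$, and $2\nu>r(r+3)$ by Lemma \ref{le:large}(a). By Lemma \ref{le:large}(b) and convexity, every $g\in W$ satisfies
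\[
e(b)(e(b)-1)+e(b')(e(b')-1)\geq2p(p-1).
\]
Sum this over $W$, and use \eqref{eq:mom2}, \eqref{eq:sigmaM} and \eqref{eq:recM}. We obtain
\begin{equation}\label{eq:p2}
p(p-1)|W|\leq(r-1)(r-2)M_{r-2}\leq\frac{(r-1)^2(r-2)}{r(r+3)}M_{r-1}<(r-4)M_{r-1}.
\end{equation}
The last step is equivalent to $3r^2-17r+2>0$, which holds for $r\geq6$. On the other hand, \eqref{eq:W2} gives
\[
(r+1)|W|\geq\big((2k+1-r)(r+3)-2(k+r-1)\big)M_{r-1}.
\]
The bracket increases with $k$. It equals $r^2-4r-3$ at $k=r-2$, and $(r^2-4r+15)/3$ at $k=2r/3$. Hence $|W|>(r-5)M_{r-1}$ if $p=2$, and $|W|>(r-5)M_{r-1}/3$ if $p\geq3$. In both cases
\[
p(p-1)|W|>2(r-5)M_{r-1}\geq(r-4)M_{r-1},
\]
which contradicts \eqref{eq:p2}.
\end{proof}

\section{On the small values of $n$}\label{sec:smalln}
Lemma \ref{le:orth}(b) says that the sets $F(g)$ cannot all be small. We compare this with an upper bound on their total size.

\begin{lemma}\label{le:sqrt}
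We have
\[
(r+1)\sum_{g\in P}\sqrt{R(g)}\leq(2n-r)\sigma_r(n)+(r-1)\sigma_{r-1}(n)=2nV(n-1,r).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{le:orth}(b), $2\sqrt{R(g)}\leq|F(g)|+|F(g+t)|$. Hence $\sum_{g\in P}\sqrt{R(g)}$ is at most the number of $x\in S_{r+1}$ with $\pi(x)\in P$.

Let $T=\{c\in S_{2r}:\pi(c)=t\}$. Every $b\in S_r$ satisfies $b\preceq b-b'\in T$. So $\sum_{c\in T}A_r(c)\geq\sigma_r(n)$. If $x\in S_{r+1}$ and $x\preceq c\in T$, then $\rho(\pi(x))=x-c+\tau$. Thus $\pi(x)\notin P$, and $x$ determines $c$. By Lemma \ref{le:rank}, the number of such $x$ is
\[
\sum_{c\in T}A_{r+1}(c)\geq\frac r{r+1}\sigma_r(n).
\]
Therefore
\[
(r+1)\sum_{g\in P}\sqrt{R(g)}\leq(r+1)\sigma_{r+1}(n)-r\sigma_r(n).
\]
By \eqref{eq:rec}, the right-hand side equals the middle expression in the statement. It is also the coefficient of $z^r$ in $(1-z)(U^n)'=2nU^{n-1}/(1-z)$.
\end{proof}

\begin{proposition}\label{prop:smalln}
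The range $2\leq n<r(r+1)/2$ is impossible.
\end{proposition}
\begin{proof}
\emph{Case $n\in\{2,3\}$.} If $n=2$, choose $g\in P$ with $s(b)=1$. Then $R(g)=3-s(b')\in\{1,2\}$, contrary to Lemma \ref{le:orth}(c). If $n=3$ and $s(b)=2$, then $R(g)=4-s(b')$, and the same lemma forces $s(b')=1$. But $S_r$ has $12(r-1)$ vectors with $s=2$ and only $6$ with $s=1$, while $b\mapsto b'$ is injective.

\emph{Case $4\leq n\leq r$.} Put $y=\sqrt{2n-2}$, so that $R(g)\leq y^2$ for all $g\in P$. Then
\[
y\sum_{g\in P}\sqrt{R(g)}\geq\sum_{g\in P}R(g)=2\sum_{b\in S_r}(n-s(b))=2n\sigma_r(n-1).
\]
By Lemma \ref{le:sqrt},
\begin{equation}\label{eq:mu}
\mu:=\frac{r\sigma_r(n-1)}{V(n-1,r)}\leq\frac{ry}{r+1}=:\xi.
\end{equation}
Let $I$ be a random variable which takes the value $i$ with probability proportional to $w_i=2^i\binom{n-1}i\binom ri$. Since $\sum_iw_i=V(n-1,r)$ and $\sum_iiw_i=r\sigma_r(n-1)$, its mean is $\mu$. The relation $i^2w_i=2(n-i)(r+1-i)w_{i-1}$ gives $\mathbb E[I^2]=2\,\mathbb E[(n-1-I)(r-I)]$. Hence
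\[
\mu^2\leq\mathbb E[I^2]=(y^2+2r)\mu-y^2r.
\]
So the polynomial $q(x)=x^2-(y^2+2r)x+y^2r$ satisfies $q(\mu)\leq0$. It is decreasing for $x\leq r$, and $\xi\leq r$. Thus \eqref{eq:mu} gives
\[
0\geq\frac{q(\xi)}\xi=(y-2)(r-y)-\frac y{r+1}.
\]
If $n=4$, then $(y-2)(r-y)\geq(\sqrt6-2)(4-\sqrt6)>0.6$, while $y/(r+1)<0.5$. If $n\geq5$, then $y-2>0.8$ and $r-y\geq n-y>2$, while $y/(r+1)<1$. Both are contradictions.

\emph{Case $r+1\leq n<r(r+1)/2$.} Here $r\geq3$, and $w=2n-2r$ is an even integer with $2\leq w\leq(r+1)(r-2)$. Let $R_0=\min_{g\in P}R(g)\geq w$. By \eqref{eq:rec}, $\sigma_{r-1}(n)\leq r\sigma_r(n)/(2n)$. So Lemma \ref{le:sqrt} gives
\begin{equation}\label{eq:w}
(r+1)\sqrt{R_0}\leq w+r+\frac{r(r-1)}{w+2r}.
\end{equation}
If $w=2$, then $R_0\geq3$ by Lemma \ref{le:orth}(c). The right-hand side of \eqref{eq:w} is then less than $\frac32(r+1)$, which is impossible since $\sqrt3>\frac32$. For $w\geq4$, consider the concave function
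\[
\psi(w)=(r+1)\sqrt w-w-r-\frac{r(r-1)}{w+2r}.
\]
Using $(r+1)(r-2)\geq(r-1)^2$, we find
\[
\psi(4)=\frac{r^2+r-8}{2r+4}>0,\qquad\psi\big((r+1)(r-2)\big)\geq1-\frac r{r+2}>0.
\]
So $\psi$ is positive on the whole interval, contrary to \eqref{eq:w}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $d=2n+1$ with $n\geq2$, and suppose that $AC(d,r)=M(d,r)$. Take $G$ and $\pi$ as in Lemma \ref{le:reduction}. Proposition \ref{prop:smalln} excludes $n<r(r+1)/2$, and Propositions \ref{prop:smallk} and \ref{prop:largek} exclude $n\geq r(r+1)/2$. Hence $AC(d,r)<M(d,r)$.

A regular graph of odd degree has even order. The number $M(d,r)$ is also even, because every $V(n,j)$ is odd. Therefore $AC(d,r)\leq M(d,r)-2$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}
Corollary \ref{cor} determines all degrees and diameters for which the abelian Cayley Moore bound is attained. It does not determine the size of the defect $M(d,r)-AC(d,r)$. The defect equals $2$ for $d=5$ and every $r\geq2$, and it would be interesting to know whether it equals $2$ for any odd $d\geq7$.

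If the number $m$ of involutions in the generating set is prescribed, there is a finer bound, namely the size of a ball in $\Z^n\times\Z_2^m$; see \cite{DFLR}. Theorems \ref{th:even} and \ref{th:main} settle its attainment for $m=0$ and $m=1$. For $m\geq2$, the partition in Lemma \ref{le:fibre} carries over, but the Sylow $2$-subgroup is no longer cyclic and the proof of Lemma \ref{le:bisect} does not apply. We leave this case open.

\end{document}
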